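\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fP}{\mathfrak P}
\newcommand{\bh}{\mathbf h}
\newcommand{\by}{\mathbf y}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\dist}{dist}

\title[Lorentz gases with incipient horizons]{On the free flight function of a periodic Lorentz gas with incipient horizons}
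\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a periodic Lorentz gas in $\R^d$, let $F(t)$ be the probability that a particle with random position and direction travels a distance $t$ without a collision. We determine the asymptotics of $F(t)$ for dispersing scatterers when all horizons of maximal dimension are incipient, answering a question of Dettmann. If these horizons have dimension $m\geq2$ and codimension $k$, then $F(t)$ is asymptotic to a constant times $t^{-k-1}$, $t^{-k-1}\log t$ or $t^{-k-4k/(m-1)}$, according as $m$ is less than, equal to, or greater than $4k+1$. Previously only the order of magnitude was known, and only for $k=1$. We also find the optimal upper bound for semi-dispersing scatterers.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{General introduction}

Let $\cL$ be a lattice in $\R^d$, $d\geq2$. Fix a finite non-empty family of non-empty bounded open convex sets with $C^2$ boundary, and call their $\cL$-translates \textit{scatterers}. The scatterers may touch or overlap. Let $\cK$ be the complement of their union, which we assume to have positive volume, and call a set \textit{free} if it is contained in $\cK$. The billiard in $\cK$ is a \textit{semi-dispersing} periodic Lorentz gas. It is \textit{dispersing} if the second fundamental form of each scatterer is positive definite at all its boundary points in $\cK$. The \textit{free flight function} is
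\begin{align}\label{FDEF}
F(t)=Z^{-1}\bigl|\bigl\{(q,v)\in(\R^d/\cL)\times S^{d-1}:[q,q+tv]\subset\cK\bigr\}\bigr|,
\qquad Z=\sigma_{d-1}|\cK/\cL|.
\end{align}
Here $|E|$ is the natural volume of a set $E$, and $\sigma_j=|S^j|$ (so $\sigma_0=2$). In the plane, a tail $F(t)\asymp t^{-1}$ is the source of superdiffusion \cite{Bleher}, \cite{SV}. In higher dimensions $F$ is expected to govern the decay of correlations of the billiard flow \cite{D12}.

The size of $F(t)$ depends on the free flats (affine subspaces). Throughout the paper,
\begin{align*}
m=\text{the largest dimension of a free flat},\qquad k=d-m.
\end{align*}
Since $\cK$ is closed and periodic, each free $m$-flat is parallel to a \textit{lattice subspace}, i.e.\ a subspace spanned by vectors in $\cL$. For a lattice subspace $U$, let $\Delta(U)$ be the covolume of $\cL\cap U$ in $U$, let $\pi_U$ be the orthogonal projection onto $U^\perp$, and set $B_U=\{h\in U^\perp:h+U\subset\cK\}$. For $U\neq\{0\}$ put
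\begin{align}\label{ADEF}
A(U)=\sigma_{\dim U-1}\,\Delta(U)\int_{U^\perp/\pi_U\cL}\int_{U^\perp}I\bigl([h,h+y]\subset B_U\bigr)\,dy\,dh,
\end{align}
where $I$ is the indicator function. A \textit{maximal horizon} is a set $B+W$, where $\dim W=m$ and $B$ is a connected component of $B_W$. It is \textit{principal} if $k=1$, and \textit{incipient} if $B$ has measure zero in $W^\perp$.

Dettmann \cite{D12} conjectured, and N\'andori, Sz\'asz and Varj\'u \cite[Thm.\ 1]{NSV} proved, that if $m\geq1$ and some maximal horizon is not incipient, then
\begin{align}\label{NSV1}
F(t)\sim Z^{-1}\Bigl(\sum_{\dim W=m}A(W)\Bigr)t^{-k}\qquad\text{as }\:t\to\infty.
\end{align}
We study the remaining case, in which $B_W$ has measure zero whenever $\dim W=m$. We then call the gas \textit{critical}; note that this forces $m\geq1$. For a critical dispersing gas with $k=1$ and $d\geq3$, it is proved in \cite[Thm.\ 2]{NSV}, again confirming a conjecture from \cite{D12}, that
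\begin{align}\label{NSV2}
F(t)\asymp t^{-2}\ \ (d\leq5),\qquad F(t)\asymp t^{-2}\log t\ \ (d=6),\qquad F(t)\asymp t^{-\frac{d+2}{d-2}}\ \ (d\geq7).
\end{align}
To find the form of $F(t)$ for a critical gas with $k\geq2$ is Open problem 1 in Dettmann's survey \cite{D14}. We solve this problem, with an asymptotic formula for every $k$.

Implied constants may always depend on the scatterer configuration.

\subsection{Asymptotics of $F(t)$ for dispersing scatterers}

For $m\geq2$ and $j\geq1$ set
\begin{align*}
g_{m,j}(t)=\begin{cases}t^{-1}&\text{if }\:m\leq4j\\ t^{-1}\log t&\text{if }\:m=4j+1\\ t^{-\frac{4j}{m-1}}&\text{if }\:m\geq4j+2.\end{cases}
\end{align*}

\begin{thm}\label{MAINTHM}
Consider a critical dispersing periodic Lorentz gas. If $m=1$ then $F(t)=0$ for all large $t$. If $m\geq2$ then there is a constant $0<C<\infty$ such that
\begin{align}\label{MAINRES}
F(t)\sim C\,t^{-k}g_{m,k}(t)\qquad\text{as }\:t\to\infty.
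\end{align}
\end{thm}

Together with \eqref{NSV1}, this gives the leading term of $F(t)$ for every dispersing periodic Lorentz gas with a horizon. To our knowledge the theorem is new also for $k=1$, where it sharpens \eqref{NSV2} to an asymptotic formula.

The constant $C$ is of a different nature in each of the three ranges. To describe it we need some notation, which is justified in Lemma \ref{LOCALLEM} below. The free $m$-flats modulo $\cL$ have a finite set of representatives $\cH$. Given $H\in\cH$, translate the configuration so that $H$ is a linear subspace $W$. Write $\Lambda=\cL\cap W$ and $\Delta=\Delta(W)$, let $\Lambda^*\subset W$ be the dual lattice, and let $S(W)$ be the unit sphere of $W$. Modulo $\Lambda$, finitely many scatterers $\cO_1,\ldots,\cO_n$ touch $W$, each at a single point $p_i$. Let $\nu_i\in W^\perp$ be the inner unit normal of $\cO_i$ at $p_i$, let $Q_i$ be the restriction to $W$ of one half of the second fundamental form there, and put $Q_i^*(\eta)=\max\{(\eta\cdot w)^2:Q_i(w)\leq1\}$. All these objects depend on $H$. For a pair $\by=(y_0,y_1)\in(W^\perp)^2\cong\R^{2k}$ we write $y(s)=(1-s)y_0+sy_1$.

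For the case $m=4k+1$, let $\kappa$ be the limit distribution of
\begin{align*}
\beta(\xi)=(\xi\cdot p_1,\ldots,\xi\cdot p_n)\in(\R/\Z)^n
\end{align*}
as $\xi$ runs through the primitive vectors of $\Lambda^*$ in a large ball (Lemma \ref{KAPPALEM}). For $\eta\in S(W)$ and $\beta\in(\R/\Z)^n$ set
\begin{align}\label{OMEGADEF}
\Omega(\eta,\beta)=\bigl\{(b,h)\in\R\times W^\perp:\dist(b-\beta_i,\Z)^2\geq Q_i^*(\eta)\,\nu_i\cdot h\:\text{ for all }i\bigr\}.
\end{align}
Let $\cI(\eta,\beta)$ be the measure of the set of pairs $(b_0,h_0),(b_1,h_1)$ with $0\leq b_0<1$ which are joined by a line segment inside $\Omega(\eta,\beta)$.

For the case $m\geq4k+2$, let $(\Theta_1,\ldots,\Theta_n)$ be the following random tuple of affine lattices. Sample the homogeneous probability measure on the closure of the $\SL(W)$-orbit of $(p_1+\Lambda,\ldots,p_n+\Lambda)$, and then apply a common, uniformly distributed translation (Section \ref{EQUISEC}). For $u\in S(W)$ define the truncated paraboloids
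\begin{align}\label{PARDEF}
\fP_i(u,\by)=\Bigl\{su+z:0<s<1,\ z\in W\cap u^\perp,\ \min_{\tau\in\R}Q_i(z+\tau u)<\nu_i\cdot y(s)\Bigr\}.
\end{align}

\begin{thm}\label{CONSTTHM}
The constant in \eqref{MAINRES} is given as follows. If $m\leq4k$ then
\begin{align}\label{C1}
C=Z^{-1}\sum_{\dim U=m-1}A(U).
\end{align}
If $m=4k+1$ then
\begin{align}\label{C2}
C=\frac{\sigma_{m-2}}{8k\,\zeta(m)Z}\sum_{H\in\cH}\Delta^2\int_{S(W)}\int_{(\R/\Z)^n}\cI(\eta,\beta)\,d\kappa(\beta)\,d\eta.
\end{align}
If $m\geq4k+2$ then
\begin{align}\label{C3}
C=Z^{-1}\sum_{H\in\cH}\Delta\int_{\R^{2k}}\int_{S(W)}\PP\bigl(\Theta_i\cap\fP_i(u,\by)=\emptyset\:\text{ for all }i\bigr)\,du\,d\by.
\end{align}
\end{thm}

The starting point of the proofs is that a particle at a small distance $r^2$ from $H$ sees an $m$-dimensional Lorentz gas with scatterers of size $r$. For principal horizons this picture goes back to \cite{D12} and \cite{NSV}. For $m\leq4k$ the main contribution comes from $r\asymp1$. For $m\geq4k+2$ it comes from the Boltzmann--Grad scale $r\asymp t^{-1/(m-1)}$, and we use the renormalization method of Marklof and Str\"ombergsson \cite{MS10}. For $m=4k+1$ all scales in between contribute equally.

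\subsection{Application to the cubic lattice of balls}

Take the scatterers to be the balls of a given radius centered at the points of $\Z^d$. This gas is critical exactly at the radii $\frac12\sqrt k$, $k=1,\ldots,d-1$ (cf.\ Lemma \ref{CUBICLEM}). The case $k=1$ is that of touching balls.

\begin{cor}\label{CUBICCOR}
For the balls of radius $\frac12\sqrt k$ centered at $\Z^d$, the function $F(t)$ vanishes for large $t$ if $d=k+1$, and otherwise
\begin{align*}
F(t)\sim C\times\begin{cases}t^{-k-1}&\text{if }\:k+2\leq d\leq5k\\ t^{-k-1}\log t&\text{if }\:d=5k+1\\ t^{-k-\frac{4k}{d-k-1}}&\text{if }\:d\geq5k+2.\end{cases}
\end{align*}
If $d=5k+1$ then
\begin{align*}
C=\binom dk\frac{\sigma_{4k-1}\sigma_{4k}}{8k\,\zeta(4k+1)Z}\,\cI_k,
\end{align*}
where $\cI_k$ is the measure of the set of ordered pairs of points joined by a line segment inside $\{(b,h)\in[0,1]\times\R^k:\|h\|_1\leq\min(b,1-b)^2\}$. If $d\geq5k+2$ then
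\begin{align*}
C=\binom dk\frac{\sigma_{d-k-1}}Z\int_{\R^{2k}}\PP\Bigl(\Theta\cap\bigl\{(s,z):0<s<1,\ \|z\|^2<\|y(s)\|_1\bigr\}=\emptyset\Bigr)\,d\by,
\end{align*}
where $\Theta$ is a Haar-random affine lattice of covolume one in $\R\times\R^{d-k-1}$.
\end{cor}

\subsection{A sharp bound for semi-dispersing scatterers}

For $k=1$ the upper bounds in \eqref{NSV2} hold for all critical semi-dispersing gases \cite[Thm.\ 2]{NSV}. The corresponding statement is false when $k\geq2$ and $m\geq5$. The correct general bound is the following.

\begin{thm}\label{SEMITHM}
Consider a critical semi-dispersing periodic Lorentz gas. If $m=1$ then $F(t)=0$ for all large $t$. If $m\geq2$ then
\begin{align*}
F(t)\ll t^{-k}g_{m,1}(t)\qquad\text{as }\:t\to\infty.
\end{align*}
For every $m\geq2$ and $k\geq1$ there is such a gas with $F(t)\asymp t^{-k}g_{m,1}(t)$.
\end{thm}

\subsection{Organization of the paper}

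Section \ref{GENSEC} contains facts about long free segments which hold for all convex scatterers. In Section \ref{LOCALSEC} we describe a critical dispersing gas near a free $m$-flat. The three ranges in Theorems \ref{MAINTHM} and \ref{CONSTTHM} are treated in Sections \ref{SUBSEC}, \ref{CRITSEC} and \ref{SUPERSEC}. In Section \ref{LASTSEC} we prove Corollary \ref{CUBICCOR} and Theorem \ref{SEMITHM}; the latter includes the case $m=1$ of Theorem \ref{MAINTHM}.

\section{Long free segments for general convex scatterers}\label{GENSEC}

\subsection{Preliminaries}

In this section the gas is semi-dispersing and $m\geq1$. We write $\cB_r$ for the open ball of radius $r$ about the origin in the space at hand, and $e(x)=e^{2\pi ix}$.

We will use two classical facts about a lattice $\Lambda$ in an $m$-dimensional Euclidean space. The first is Khinchin's \textit{flatness theorem} (see \cite{KL}): if a bounded convex set $\fC$ with non-empty interior misses a translate of $\Lambda$, then for some primitive $\xi\in\Lambda^*$ the interval $\xi\cdot\fC$ has length at most $c_m$, a constant depending only on $m$. The second is Mahler's inequality \cite[Ch.\ VIII.5]{Cassels} for the successive minima with respect to any norm and its dual,
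\begin{align}\label{MAHLER}
\lambda_j(\Lambda)\,\lambda_{m+1-j}(\Lambda^*)\leq m!\qquad(1\leq j\leq m).
\end{align}

Let $U$ be a subspace of dimension $j$, $1\leq j<d$. If we write $v\in S^{d-1}$ as $(1-\|z\|^2)^{1/2}u+z$ with $u\in S(U)$ and $z\in U^\perp$, then
\begin{align}\label{SPHERE}
dv=(1-\|z\|^2)^{\frac{j-2}2}\,du\,dz.
\end{align}
Suppose that $U$ is a lattice subspace. Write $q\in\R^d/\cL$ as $w+h$, with $w\in U/(\cL\cap U)$ and $h$ in a fundamental domain for $\pi_U\cL$, and put $y=tz$. Then
\begin{align}\label{COORD}
tv=Tu+y,\qquad T=\sqrt{t^2-\|y\|^2},\qquad dq\,dv=t^{j-d}(T/t)^{j-2}\,dw\,du\,dh\,dy.
\end{align}
Let $E(t)$ be the set in \eqref{FDEF}, and put
\begin{align*}
E(U,R,t)=\bigl\{(q,v)\in E(t):\|\pi_U(tv)\|\leq R\bigr\}.
\end{align*}
By \eqref{COORD}, $|E(U,R,t)|\ll_Rt^{\dim U-d}$ for large $t$. This holds also for $U=\{0\}$, since the set is then empty for $t>R$. As $\|\pi_{U\cap U'}x\|\ll_{U,U'}\|\pi_Ux\|+\|\pi_{U'}x\|$, it follows that
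\begin{align}\label{OVERLAP}
\bigl|E(U,R,t)\cap E(U',R,t)\bigr|\ll_{U,U',R}t^{j-d-1}\qquad\text{if }\:U\neq U',\ \dim U=\dim U'=j.
\end{align}

\subsection{Limits of free segments}

The four lemmas in this subsection are close to the arguments behind \eqref{NSV1} in \cite{D12} and \cite{NSV}. We give short proofs of the versions which we need.

\begin{lem}\label{LIMITLEM}
Let $[q_l,q_l+x_l]$ be free segments with $q_l\to q$. Suppose that $U$ is a lattice subspace such that
\begin{align}\label{LIMITASS}
\pi_Ux_l\to y,\qquad\text{and}\qquad|\xi\cdot x_l|\to\infty\ \text{ for all }\:\xi\in\cL^*\setminus U^\perp.
\end{align}
Then $[\pi_Uq,\pi_Uq+y]\subset B_U$. Moreover, every sequence $(x_l)$ in $\R^d$ has a subsequence which satisfies \eqref{LIMITASS} for some $U$ and $y$.
\end{lem}
\begin{proof}
For $\xi\in\cL^*$, the integral $\int_0^1e(\xi\cdot(q_l+sx_l))\,ds$ tends to $\int_0^1e(\xi\cdot(q+sy))\,ds$ if $\xi\in U^\perp$, and to $0$ otherwise. Hence the uniform probability measures on the segments converge in $\R^d/\cL$ to a measure whose support is the image of $[q,q+y]+U$. This support lies in the closed set $\cK/\cL$, which proves the first claim.

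For the second, pass to a subsequence along which $\xi\cdot x_l$ converges in $[-\infty,\infty]$ for every $\xi\in\cL^*$. The vectors $\xi$ with a finite limit form a subgroup with torsion-free quotient. This subgroup therefore equals $\cL^*\cap U^\perp$ for a lattice subspace $U$. Since it spans $U^\perp$, the sequence $\pi_Ux_l$ converges.
\end{proof}

Let $A_R(U)$ be the quantity \eqref{ADEF} with the inner integral restricted to $\|y\|\leq R$.

\begin{lem}\label{HORIZONLEM}
If $1\leq\dim U<d$ then $t^{d-\dim U}|E(U,R,t)|\to A_R(U)$ as $t\to\infty$.
\end{lem}
\begin{proof}
Almost every $u\in S(U)$ satisfies $\xi\cdot u\neq0$ for all $\xi\in\cL^*\setminus U^\perp$. Fix such a $u$, and fix $w,h,y$ as in \eqref{COORD}. If $[h,h+y]\subset B_U$ then the corresponding segment is free for all $t>R$. Otherwise, by Lemma \ref{LIMITLEM}, it is not free for any sufficiently large $t$. The claim follows by dominated convergence.
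\end{proof}

\begin{lem}\label{FINITELEM}
The set $\cW$ of $m$-dimensional lattice subspaces $W$ with $B_W\neq\emptyset$ is finite.
\end{lem}
\begin{proof}
Suppose that $q_l+W_l$ are free, with $W_l\in\cW$ distinct. We may assume that $q_l\to q$, and that each $\xi\in\cL^*$ is orthogonal to $W_l$ either for all large $l$ or for no large $l$. The vectors of the first kind form a group $\cL^*\cap U^\perp$, with $U$ a lattice subspace. This group is finitely generated, so $W_l\subset U$ for large $l$, and hence $\dim U>m$. Comparing Fourier coefficients, we see that the Haar measures on the images of $q_l+W_l$ in $\R^d/\cL$ converge to that on the image of $q+U$. Thus $q+U$ is free, contrary to the definition of $m$.
\end{proof}

\begin{lem}\label{COVERLEM}
{\rm(i)} There exist $R>0$ and a finite family $\cU$ of $(m-1)$-dimensional lattice subspaces such that every free segment $[q,q+x]$ satisfies $\|\pi_Ux\|\leq R$ for some $U\in\cU\cup\cW$.

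{\rm(ii)} Suppose that $B_W$ is discrete for all $W\in\cW$, and let $\ve>0$. Then $R$ and $\cU$ can be chosen so that every free segment $[q,q+x]$ either satisfies $\|\pi_Ux\|\leq R$ for some $U\in\cU$, or lies in the $\ve$-neighbourhood of a free $m$-flat.
\end{lem}
\begin{proof}
List the $(m-1)$-dimensional lattice subspaces as $U_1,U_2,\ldots$ (with repetitions if $m=1$). If one of the statements is false, choose for each $l$ a free segment $[q_l,q_l+x_l]$ which violates it for $R=l$ and $\cU=\{U_1,\ldots,U_l\}$. By periodicity and Lemma \ref{LIMITLEM} we may assume that $q_l\to q$ and that \eqref{LIMITASS} holds for some $U$ and $y$.

If $\dim U<m$ then $U\subset U_j$ for some $j$, so that $\pi_{U_j}x_l$ is bounded. This is impossible. Since $B_U\neq\emptyset$, we get $U\in\cW$, which is a contradiction in case (i). In case (ii), discreteness forces $y=0$. Then for large $l$ the segment lies in the $\ve$-neighbourhood of the free flat $q+U$, again a contradiction.
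\end{proof}

\subsection{A bound for thin tubes}

For $W\in\cW$, $\Lambda=\cL\cap W$ and $\bh=(h_0,h_1)\in(W^\perp)^2$, we define
\begin{align}\label{PDEF}
P(\bh,T)=\int_{S(W)}\int_{W/\Lambda}I\bigl([w+h_0,\,w+Tu+h_1]\subset\cK\bigr)\,dw\,du.
\end{align}
Our upper bounds on $P$ come from the following variant of an estimate of Bourgain, Golse and Wennberg \cite{BGW}.

\begin{lem}\label{TUBELEM}
Let $x$ range over a fixed bounded subset of $W$. There is a $T_0$ such that for all $T\geq T_0$ and $r>0$, the set of $u\in S(W)$ for which some translate of $[0,Tu+x]+\cB_r\subset W$ misses $\Lambda$ is empty if $m=1$, and has measure $\ll T^{-1}r^{1-m}$ if $m\geq2$.
\end{lem}
\begin{proof}
For each such $u$ the flatness theorem gives $\xi\in\Lambda^*\setminus\{0\}$ with
$|\xi\cdot(Tu+x)|+2r\|\xi\|\leq c_m$.
For a given $\xi$, this confines $u\cdot\xi/\|\xi\|$ to an interval of length at most $2c_m/(T\|\xi\|)$. Since $\|\xi\|\gg1$, this interval lies in $[-\frac12,\frac12]$ when $T_0$ is large. For $m=1$ there is then no such $u$. For $m\geq2$, formula \eqref{SPHERE} in $W$ bounds the measure by a constant times
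$\sum_{0<\|\xi\|\leq c_m/r}(T\|\xi\|)^{-1}\ll T^{-1}r^{1-m}$.
\end{proof}

\section{The neighbourhood of an incipient horizon}\label{LOCALSEC}

In Sections \ref{LOCALSEC}--\ref{SUPERSEC} the gas is critical and dispersing, and $m\geq2$.

\subsection{Sections of the scatterers}

Let $H$ be a free $m$-flat, and translate so that $H=W\in\cW$. Since $W/\Lambda$ is compact, only finitely many scatterers modulo $\Lambda$ come within distance $1$ of $W$. Let $\cO_1,\ldots,\cO_n$ represent those whose closures meet $W$. All the others keep a distance $\gg1$ from $W$.

Take $p_i\in W\cap\partial\cO_i$. As $W$ misses $\cO_i$, it lies in the tangent hyperplane at $p_i$, so the inner unit normal $\nu_i$ belongs to $W^\perp$. Convexity and the positive curvature at $p_i$ give
\begin{align}\label{STRICT}
\overline{\cO_i}\subset\{x:\nu_i\cdot x>0\}\cup\{p_i\}.
\end{align}
In particular $p_i$ is unique. For $h\in W^\perp$ put $S_i(h)=\{w\in W:p_i+w+h\in\cO_i\}$.

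\begin{lem}\label{LOCALLEM}
{\rm(i)} We have $n\geq1$, and $\max_i\nu_i\cdot h\gg\|h\|$ for all $h\in W^\perp$.

{\rm(ii)} There is a function $\omega(\delta)\geq0$, tending to $0$ as $\delta\to0$, such that for small $\delta$ and all $\|h\|\leq\delta$,
\begin{align}\label{SANDWICH}
\bigl\{w:Q_i(w)<\nu_i\cdot h-\delta\omega(\delta)\bigr\}\subset S_i(h)\subset\bigl\{w:Q_i(w)<\nu_i\cdot h+\delta\omega(\delta)\bigr\}.
\end{align}

{\rm(iii)} The set $B_W$ is discrete, and there are only finitely many free $m$-flats modulo $\cL$.
\end{lem}
\begin{proof}
(i) Suppose that some $h\neq0$ satisfies $\nu_i\cdot h\leq0$ for all $i$. By \eqref{STRICT}, for small $\ve>0$ the flat $\ve h+W$ misses the closure of every scatterer. This flat is compact modulo $\cL$, so $\ve h$ is an interior point of $B_W$. That is impossible in a critical gas. The claim follows by compactness of $S(W^\perp)$.

(ii) Near $p_i$, the set $\cO_i-p_i$ is given by $\nu_i\cdot x>\phi(x)$. Here $\phi$ is a $C^2$ function of the tangential component of $x$, which vanishes at $0$ together with its gradient, and has positive definite Hessian there. By \eqref{STRICT} and compactness, the sets $S_i(h)$ with $\|h\|\leq\delta$ lie in an arbitrarily small neighbourhood of $0$ when $\delta$ is small. In such a neighbourhood $\phi(w+h)\gg\|w\|^2$. Hence, as long as $\omega\leq1$, all three sets in \eqref{SANDWICH} lie in a ball $\|w\|\ll\delta^{1/2}$. In this ball Taylor's formula gives $\phi(w+h)=Q_i(w)+o(\delta)$ uniformly, and \eqref{SANDWICH} follows.

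(iii) If $h\neq0$ is small, then (i) and (ii) with $\delta=\|h\|$ give $0\in S_i(h)$ for some $i$, so $h\notin B_W$. Since $H$ was arbitrary, every point of $B_W$ is isolated. As $B_W$ is closed and $\pi_W\cL$-periodic, it is finite modulo $\pi_W\cL$. Now use Lemma \ref{FINITELEM}.
\end{proof}

Fix a small $\ve_0\in(0,\frac12)$. We require, for each $H\in\cH$, that no scatterer other than the $\Lambda$-translates of the $\cO_i$ comes within distance $\ve_0$ of $H$, and that no other free $m$-flat parallel to $H$ comes within distance $2\ve_0$. We give $\R^{2k}$ its Euclidean norm, so that $\|h(s)\|\leq\|\bh\|$ for $0\leq s\leq1$. For $\|\bh\|\leq\ve_0$ and $u\in S(W)$ set
\begin{align*}
\fC_i=\fC_i(\bh,T,u)=\bigl\{sTu-w':0\leq s\leq1,\ w'\in S_i(h(s))\bigr\}\subset W.
\end{align*}
This set is convex, being a linear image of a convex set of pairs $(s,w')$. The point $w+sTu+h(s)$ lies in $\cO_i+\lambda$ exactly when $sTu-(p_i-w+\lambda)\in S_i(h(s))$. Hence the segment in \eqref{PDEF} is free if and only if
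\begin{align}\label{FREECRIT}
(p_i-w+\Lambda)\cap\fC_i=\emptyset\qquad\text{for }\:i=1,\ldots,n.
\end{align}

\begin{lem}\label{PBOUNDLEM}
If $\ve_0$ is small enough, there is a constant $c>0$ such that whenever $0<\|\bh\|=r^2\leq\ve_0$, some $\fC_i$ contains a translate of $[0,cTu]+\cB_{cr}$. Consequently, for large $T$,
\begin{align}\label{PBOUND}
P(\bh,T)\ll\min\bigl(1,\,T^{-1}\|\bh\|^{-\frac{m-1}2}\bigr).
\end{align}
\end{lem}
\begin{proof}
One of $h_0,h_1$ has length at least $\frac12r^2$. By Lemma \ref{LOCALLEM}(i), and since $\|h_1-h_0\|\leq2r^2$, there is an $i$ such that $\nu_i\cdot h(s)\gg r^2$ on an interval of length $\gg1$. By \eqref{SANDWICH} we have $\cB_{cr}\subset S_i(h(s))$ on this interval. This proves the first claim, and \eqref{PBOUND} follows from \eqref{FREECRIT} and Lemma \ref{TUBELEM}.
\end{proof}

\subsection{Reduction to a local integral}

For $0<\ve\leq\ve_0$, let $E_H(\ve,t)$ be the set of $(q,v)\in E(t)$ such that, for some representative $q\in\R^d$, the pair $\bh=(\pi_Wq,\pi_W(q+tv))$ satisfies $\|\bh\|\leq\ve$. By \eqref{COORD} and the choice of $\ve_0$,
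\begin{align}\label{GDEF}
|E_H(\ve,t)|=\bigl(1+O(t^{-2})\bigr)\,t^{-k}G_H(\ve,t),\qquad G_H(\ve,t):=\int_{\|\bh\|\leq\ve}P(\bh,T)\,d\bh.
\end{align}
Here $T=(t^2-\|h_1-h_0\|^2)^{1/2}$. In estimating $G_H$ we will only use that $t-1\leq T\leq t$.

By Lemma \ref{COVERLEM}(ii), applied with $\frac12\ve$, there are $R$ and $\cU$, depending on $\ve$, such that
\begin{align}\label{DECOMP}
E(t)=\bigcup_{H\in\cH}E_H(\ve,t)\cup\bigcup_{U\in\cU}E(U,R,t)\qquad\text{for all }\:t>0.
\end{align}
The sets $E_H(\ve,t)$ belonging to distinct parallel flats in $\cH$ are disjoint. Those belonging to non-parallel flats overlap in measure $O(t^{-k-1})$, by \eqref{OVERLAP}. Therefore
\begin{align}\label{REDUCTION}
ZF(t)=t^{-k}\sum_{H\in\cH}G_H(\ve_0,t)+O(t^{-k-1}).
\end{align}

\section{The case $m\leq4k$; proof of \eqref{C1}}\label{SUBSEC}

Write $A=\sum_{\dim U=m-1}A(U)\in[0,\infty]$. For any $R>0$ and any finite family $\cU$ of $(m-1)$-dimensional lattice subspaces, Lemma \ref{HORIZONLEM} and \eqref{OVERLAP} give $\liminf t^{k+1}ZF(t)\geq\sum_{U\in\cU}A_R(U)$. Taking the supremum over $R$ and $\cU$, we obtain
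\begin{align}\label{SUBLOWER}
\liminf_{t\to\infty}t^{k+1}ZF(t)\geq A.
\end{align}

Since $2k-\frac{m-1}2\geq\frac12$, integrating \eqref{PBOUND} gives $G_H(\ve,t)\ll\ve^{1/2}t^{-1}$, with an implied constant independent of $\ve$. Hence, with $R$ and $\cU$ as in \eqref{DECOMP},
\begin{align}\label{SUBUPPER}
\limsup_{t\to\infty}t^{k+1}ZF(t)\leq\sum_{U\in\cU}A_R(U)+O(\ve^{1/2}).
\end{align}
The right hand side is finite, so $A<\infty$ by \eqref{SUBLOWER}. It is also at most $A+O(\ve^{1/2})$. Letting $\ve\to0$ we conclude that $t^{k+1}ZF(t)\to A$.

It remains to check that $A>0$. Take $H=W$ as in Section \ref{LOCALSEC} and any $\xi\in\Lambda^*\setminus\{0\}$, and put $U=W\cap\xi^\perp$. Choose $w\in W$ with $\xi\cdot(w-p_i)\notin\Z$ for all $i$. Then $w+U$ avoids all the contact points $p_i+\Lambda$, and so it misses the closure of every scatterer. Thus $B_U$ has an interior point, and $A(U)>0$. \hfill$\square$

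\begin{remark}
The last argument works for all $m\geq2$, and shows that there is always a non-incipient horizon of dimension $m-1$. So if the horizons of a dispersing gas, in all dimensions, are incipient, then $m=1$ and $F(t)$ vanishes for large $t$. This confirms an expectation stated in \cite[Sec.\ 3]{D12}.
\end{remark}

\section{The case $m=4k+1$; proof of \eqref{C2}}\label{CRITSEC}

We fix $H\in\cH$, and study $P(r^2\by,T)$ in the regime
\begin{align}\label{REGIME}
r\to0,\qquad V:=Tr^{m-1}\to\infty,
\end{align}
with no relation between the two rates. In this regime the convex sets in \eqref{FREECRIT} are large. We split the lattice into widely spaced hyperplane layers, and show that an individual layer can rarely pass through one of these sets without meeting it. For Haar-random lattices this technique is due to Str\"ombergsson \cite[Sec.\ 2]{Str}. It was used in \cite{MS11} to find the tail of the free path length for spherical scatterers in the iterated limit, where first $r\to0$ and then $V\to\infty$. Here the lattice is fixed, and we replace integration over the space of lattices by two counting lemmas.

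\subsection{Two counting lemmas}

Let $\widehat\Lambda^*$ be the set of primitive vectors in $\Lambda^*$.

\begin{lem}\label{KAPPALEM}
There is a probability measure $\kappa$ on $(\R/\Z)^n$ such that for every continuous, compactly supported function $g$ on $W\times(\R/\Z)^n$,
\begin{align*}
\lim_{r\to0}\,r^m\sum_{\xi\in\widehat\Lambda^*}g\bigl(r\xi,\beta(\xi)\bigr)=\frac\Delta{\zeta(m)}\int_W\int_{(\R/\Z)^n}g(\eta,\beta)\,d\kappa(\beta)\,d\eta.
\end{align*}
\end{lem}
\begin{proof}
First let $g(\eta,\beta)=g_0(\eta)e(j\cdot\beta)$ with $j\in\Z^n$, and put $p=\sum_ij_ip_i$. By M\"obius inversion the expression on the left equals
\begin{align*}
\sum_{l=1}^\infty\frac{\mu(l)}{l^m}\Bigl((lr)^m\sum_{\xi\in\Lambda^*\setminus\{0\}}g_0(lr\xi)\,e(l\,\xi\cdot p)\Bigr).
\end{align*}
The bracket is bounded uniformly in $l$ and $r$. If $lp\in\Lambda$, it is a Riemann sum tending to $\Delta\int g_0$. Otherwise it tends to $0$, as one sees by shifting $\xi$ by a fixed $\xi_0\in\Lambda^*$ with $e(l\,\xi_0\cdot p)\neq1$. So the limit is $\Delta\gamma(j)\int g_0$, where $\gamma(j)=\sum_{l:\,lp\in\Lambda}\mu(l)l^{-m}$. Note that $\gamma(0)=\zeta(m)^{-1}$.

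Taking one non-zero $g_0\geq0$, we see that the numbers $\zeta(m)\gamma(j)$ are limits of Fourier coefficients of positive measures of bounded mass. Hence they are the Fourier coefficients of a probability measure $\kappa$. This proves the lemma for the above functions $g$, and the general case follows by uniform approximation with supports in a fixed compact set.
\end{proof}

For $\xi\in\Lambda^*\setminus\{0\}$ and $M\geq1$, set $Y_\xi(M)=\{u\in S(W):|\xi\cdot u|\leq M/T\}$.

\begin{lem}\label{PAIRLEM}
Let $r\leq1$. The sum of $|Y_\xi(M)\cap Y_{\xi'}(M)|$ over all linearly independent $\xi,\xi'\in\Lambda^*$ of length at most $M/r$ is $\ll M^{2m}V^{-2}$.
\end{lem}
\begin{proof}
Since $m\geq4$, the projection of the measure $du$ to a plane has bounded density, by \eqref{SPHERE}. Hence each term is $\ll M^2T^{-2}\|\xi\wedge\xi'\|^{-1}$.

Put $X=M/r$ and fix $\xi$. For $j\geq0$ there are $O(2^{j(m-1)}X)$ vectors $\xi'$ within distance $2^j$ of the line $\R\xi$. Those within distance $1$ contribute $O(X)$ to $\sum_{\xi'}\|\xi\wedge\xi'\|^{-1}$, because $\|\xi\wedge\xi'\|\gg1$. The others contribute
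\begin{align*}
\ll\|\xi\|^{-1}\sum_{1\leq2^j\leq2X}2^{j(m-2)}X\ll\|\xi\|^{-1}X^{m-1}.
\end{align*}
Summing over $\xi$ gives $O(X^{m+1}+X^{2m-2})=O(X^{2m-2})$. Finally, $M^2T^{-2}X^{2m-2}=M^{2m}V^{-2}$.
\end{proof}

\subsection{The joint limit of small scatterers and long flights}

Fix a unit vector $\by\in\R^{2k}$ such that all the numbers $\nu_i\cdot y_0$ and $\nu_i\cdot y_1$ are non-zero. In this subsection constants may depend on $\by$. For $\eta\in W$ and $a\in\R$ set
\begin{align*}
\Pi_i&=\bigl\{(s,\tau)\in[0,1]\times\R:\tau^2<\nu_i\cdot y(s)\bigr\},\\
J_i(\eta,a)&=\bigl\{as+Q_i^*(\eta)^{1/2}\tau:(s,\tau)\in\Pi_i\bigr\},\\
f(\eta,a,\beta)&=\bigl|\bigl\{b\in\R/\Z:\beta_i-b\notin J_i(\eta,a)+\Z\:\text{ for all }i\bigr\}\bigr|.
\end{align*}
If $\Pi_i\neq\emptyset$ then $\Pi_i$ is a bounded convex set containing a disc. In that case $J_i$ is an interval of length $\asymp|a|+\|\eta\|$ whose endpoints depend continuously on $(\eta,a)$. By Lemma \ref{LOCALLEM}(i), some $\Pi_i$ is non-empty. Hence $f$ is continuous and compactly supported. Also $f(0,0,\beta)=1$ and $f(-\eta,-a,-\beta)=f(\eta,a,\beta)$.

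\begin{prop}\label{JOINTPROP}
In the regime \eqref{REGIME}, $V\cdot P(r^2\by,T)$ tends to
\begin{align}\label{PSIDEF}
\psi(\by):=\frac{\sigma_{m-2}\Delta^2}{2\zeta(m)}\int_W\int_\R\int_{(\R/\Z)^n}f(\eta,a,\beta)\,d\kappa(\beta)\,da\,\frac{d\eta}{\|\eta\|}>0.
\end{align}
\end{prop}
\begin{proof}
By Lemma \ref{PBOUNDLEM} and the flatness theorem, there is a constant $C_0\geq1$ such that \eqref{FREECRIT} implies $u\in Y_\xi(C_0)$ for some $\xi\in\widehat\Lambda^*$ with $\|\xi\|\leq C_0/r$. Enlarge $C_0$ so that $f$ vanishes unless $\|\eta\|,|a|\leq C_0$. Let $\Xi$ contain one vector from each pair $\pm\xi\in\widehat\Lambda^*$ of length at most $C_0/r$.

Let $M\geq C_0$ be a large number. For $\xi\in\Xi$, let $Y_\xi'$ be the set of $u\in Y_\xi(C_0)$ which lie in no $Y_{\xi'}(M)$ with $\|\xi'\|\leq M/r$ and $\xi'\notin\R\xi$. The sets $Y_\xi'$ are pairwise disjoint. By \eqref{SPHERE} and Lemma \ref{PAIRLEM},
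\begin{align}\label{YSUMS}
\sum_{\xi\in\Xi}|Y_\xi(C_0)|\ll V^{-1},\qquad\sum_{\xi\in\Xi}\bigl|Y_\xi(C_0)\setminus Y_\xi'\bigr|\ll M^{2m}V^{-2}.
\end{align}
We claim that, uniformly over $\xi\in\Xi$ and $u\in Y_\xi'$,
\begin{align}\label{CLAIM}
\Delta^{-1}\bigl|\bigl\{w\in W/\Lambda:\eqref{FREECRIT}\text{ holds}\bigr\}\bigr|=f\bigl(r\xi,\,T\xi\cdot u,\,\beta(\xi)\bigr)+O(M^{-1})+o(1).
\end{align}

To prove the claim, put $\eta=r\xi$, $a=T\xi\cdot u$, $\beta=\beta(\xi)$ and $b=\xi\cdot w$. When $w$ is uniformly distributed in $W/\Lambda$, so is $b$ in $\R/\Z$.

We first compare the interval $\xi\cdot\fC_i$ with $J_i(\eta,a)$. Define $\Pi_i^\pm$ in the same way as $\Pi_i$, with $\nu_i\cdot y(s)\pm\omega(r^2)$ in place of $\nu_i\cdot y(s)$. By \eqref{SANDWICH}, $\xi\cdot\fC_i$ lies between the images of $\Pi_i^-$ and $\Pi_i^+$ under the linear form $as+Q_i^*(\eta)^{1/2}\tau$, whose coefficients are bounded. If $\Pi_i$ is empty then $\nu_i\cdot y_0$ and $\nu_i\cdot y_1$ are both negative, so $\Pi_i^+$ and $\fC_i$ are empty for small $r$. We discard these indices. For the other indices $\Pi_i^\pm\to\Pi_i$ in the Hausdorff distance. Hence the endpoints of $\xi\cdot\fC_i$ differ by $o(1)$ from those of $J_i(\eta,a)$.

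Next we show that the layers of $\Lambda$ orthogonal to $\xi$ are finely spaced. Writing $x_\perp=x-(x\cdot u)u$, consider the dual pair of norms on $W$ given by
\begin{align*}
N(x)^2=T^{-2}(x\cdot u)^2+r^{-2}\|x_\perp\|^2,\qquad N^*(x)^2=T^2(x\cdot u)^2+r^2\|x_\perp\|^2.
\end{align*}
We have $N^*(\xi)\leq2C_0$. Since $T\geq r$ and $u\in Y_\xi'$, every $\xi'\in\Lambda^*\setminus\R\xi$ satisfies
$N^*(\xi')\geq\max(T|\xi'\cdot u|,r\|\xi'\|)>M$.
Thus $\lambda_2(\Lambda^*)\geq M$, and by \eqref{MAHLER} there are $m-1$ linearly independent vectors $x\in\Lambda$ with $N(x)\leq m!/M$. For each of them the integer $\xi\cdot x$ has absolute value at most $2C_0m!/M<1$, so it vanishes. Hence every point of $W\cap\xi^\perp$ lies within $N$-distance $\delta:=m\cdot m!/M$ of $\Lambda\cap\xi^\perp$.

The affine lattice $p_i-w+\Lambda$ is contained in the union of the hyperplanes
\begin{align}\label{LAYERS}
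\bigl\{x\in W:\xi\cdot x\in\beta_i-b+\Z\bigr\}.
\end{align}
So it misses $\fC_i$ if $\beta_i-b\notin\xi\cdot\fC_i+\Z$. As $\xi$ is primitive, it meets each of these hyperplanes, and is therefore $\delta$-dense in \eqref{LAYERS}.

Since $\Pi_i\neq\emptyset$, we see from \eqref{SANDWICH} that $\fC_i$ contains a translate of $[0,c'Tu]+\cB_{c'r}$ with $c'\gg1$. Thus it contains a closed $N$-ball of radius $c''\gg1$. Let $\fC_i'$ be the image of $\fC_i$ under the homothety with ratio $1-\delta/c''$ about the center of this ball. By convexity, the closed $N$-ball of radius $\delta$ about any point of $\fC_i'$ lies in $\fC_i$. So $p_i-w+\Lambda$ meets $\fC_i$ if $\beta_i-b\in\xi\cdot\fC_i'+\Z$. The set $(\xi\cdot\fC_i)\setminus(\xi\cdot\fC_i')$ has measure $(\delta/c'')|\xi\cdot\fC_i|\ll M^{-1}$. Together with the comparison of endpoints, this proves \eqref{CLAIM}.

By \eqref{SPHERE}, the map $u\mapsto a=T\xi\cdot u$ sends the measure $du$ on $Y_\xi(C_0)$ to the measure $(1+O(T^{-2}))\sigma_{m-2}(T\|\xi\|)^{-1}da$ on $[-C_0,C_0]$. We integrate \eqref{CLAIM}, sum over $\xi\in\Xi$, and use \eqref{YSUMS} and the symmetry of $f$. This gives
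\begin{align*}
V\cdot P(r^2\by,T)=\frac{\sigma_{m-2}\Delta}2\,r^m\sum_{\xi\in\widehat\Lambda^*}\frac1{\|r\xi\|}\int_\R f\bigl(r\xi,a,\beta(\xi)\bigr)\,da+O\Bigl(\frac1M+\frac{M^{2m}}V\Bigr)+o(1).
\end{align*}
The terms with $\|r\xi\|\leq\ve$ contribute $O(\ve^{m-1})$. So we may cut off the singularity at the origin and apply Lemma \ref{KAPPALEM}, which shows that the main term tends to $\psi(\by)$. The proposition follows on taking the limit \eqref{REGIME} and then letting $M\to\infty$.
\end{proof}

\subsection{Summing over the scales}

In \eqref{GDEF} write $\bh=\varrho\by$ with $\by\in S^{2k-1}$. The range $\varrho\leq t^{-1/(2k)}$ contributes $O(t^{-1})$. In the remaining range substitute $\varrho=t^{-\theta}$. With $\theta_t=\log(1/\ve_0)/\log t$, we get
\begin{align*}
G_H(\ve_0,t)=\frac{\log t}t\int_{S^{2k-1}}\int_{\theta_t}^{1/(2k)}t\varrho^{2k}P(\varrho\by,T)\,d\theta\,d\by+O(t^{-1}).
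\end{align*}
Since $\frac{m-1}2=2k$, the integrand is uniformly bounded, by \eqref{PBOUND}. For fixed $\theta\in(0,\frac1{2k})$ and $r=\varrho^{1/2}$ we have $r\to0$ and $V\sim t\varrho^{2k}\to\infty$. So by Proposition \ref{JOINTPROP} the integrand tends to $\psi(\by)$ for almost every $\by$. Hence
\begin{align}\label{GCRIT}
G_H(\ve_0,t)\sim\frac{\log t}{2k\,t}\int_{S^{2k-1}}\psi(\by)\,d\by,
\end{align}
and the integral is finite and positive.

It remains to rewrite this integral. In \eqref{PSIDEF} put $\eta=\lambda\eta_0$ with $\lambda>0$ and $\eta_0\in S(W)$, and set $\bh=\lambda^2\by$. Then
\begin{align*}
\frac{d\eta}{\|\eta\|}\,d\by=\lambda^{4k-1}\,d\lambda\,d\eta_0\,d\by=\tfrac12\,d\bh\,d\eta_0.
\end{align*}
The condition on $b$ in the definition of $f(\eta,a,\beta)$ says that $\dist(b+as-\beta_i,\Z)^2\geq Q_i^*(\eta_0)\,\nu_i\cdot h(s)$ for all $i$ and all $s\in[0,1]$. In other words, the segment from $(b,h_0)$ to $(b+a,h_1)$ lies in $\Omega(\eta_0,\beta)$. Therefore
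\begin{align*}
\int_{S^{2k-1}}\psi(\by)\,d\by=\frac{\sigma_{m-2}\Delta^2}{4\zeta(m)}\int_{S(W)}\int_{(\R/\Z)^n}\cI(\eta_0,\beta)\,d\kappa(\beta)\,d\eta_0.
\end{align*}
Inserting this and \eqref{GCRIT} in \eqref{REDUCTION} gives \eqref{MAINRES} with the constant \eqref{C2}. \hfill$\square$

\section{The case $m\geq4k+2$; proof of \eqref{C3}}\label{SUPERSEC}

\subsection{Equidistribution of the rescaled contact points}\label{EQUISEC}

We follow the method of \cite{MS10}; for its use with several translates of a lattice, see \cite{DMS} and \cite{PS}. Fix $H\in\cH$. Let $X$ be the space of tuples $(x_1+g\Lambda,\ldots,x_n+g\Lambda)$ with $g\in\SL(W)$ and $x_i\in W$. It is the quotient of the Lie group $\SL(W)\ltimes W^n$ by a lattice. Put $\Theta^0=(p_i+\Lambda)_{i=1}^n\in X$.

We need two results from homogeneous dynamics. Since $\SL(W)$ is generated by unipotent one-parameter subgroups, Ratner's theorem \cite{Ratner} says that the closure of $\SL(W)\Theta^0$ is the orbit of a closed subgroup $L\supset\SL(W)$, and carries an $L$-invariant probability measure $\mu_H$. Shah's theorem \cite[Thm.\ 1.4]{Shah}, applied to the simple subgroup $\SL(W)$ of $L$, says the following. Let $D\neq1$ be a positive diagonal matrix in $\SL(W)$, and let $g$ be a random element of the horospherical group $\{g\in\SL(W):D^{-j}gD^j\to1\text{ as }j\to\infty\}$ whose law is absolutely continuous. Then the law of $D^jg\Theta^0$ converges weakly to $\mu_H$ as $j\to\infty$.

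Let $\Theta'$ have law $\mu_H$. The tuple $\Theta=(\Theta_i)_{i=1}^n$ in \eqref{C3} is obtained by translating all components of $\Theta'$ by one vector, chosen uniformly modulo their common lattice. The expected number of points of $\Theta_i$ in a measurable set $E\subset W$ is thus $|E|/\Delta$.

Set $\rho=T^{-1/(m-1)}$. Let $D_{u,T}\in\SL(W)$ act as multiplication by $T^{-1}$ on $\R u$ and by $\rho^{-1}$ on $W\cap u^\perp$.

\begin{lem}\label{EQUILEM}
Let $(u,w)$ be uniformly distributed in $S(W)\times W/\Lambda$. As $T\to\infty$, the pair $(u,D_{u,T}(\Theta^0-w))$ converges in distribution to $(u,\Theta)$, with $\Theta$ independent of $u$.
\end{lem}
\begin{proof}
Identify $W$ with $\R\times\R^{m-1}$, and write $e_1=(1,0)$ and $D_T=D_{e_1,T}$. On each of two open hemispheres we have $u=\pm(1,\alpha)/\|(1,\alpha)\|$, where $\alpha\in\R^{m-1}$ has an absolutely continuous law. The horospherical group of $D_2$ consists of the shears $\mathsf n_\alpha(x_1,x')=(x_1,x'-x_1\alpha)$.

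Shah's theorem applies to the law of $\alpha$ conditioned on any set of positive measure. Hence $(\alpha,D_T\mathsf n_\alpha\Theta^0)$ converges in distribution to $(\alpha,\Theta')$ along $T=2^j$, with $\Theta'$ independent of $\alpha$. The same holds for arbitrary $T\to\infty$. Indeed, every such sequence has a subsequence of the form $2^jT'$ with $T'$ convergent, and $\mu_H$ is $\SL(W)$-invariant.

Now write $D_{u,T}=g_T(\alpha)D_T\mathsf n_\alpha$. A direct computation gives
\begin{align*}
g_T(\alpha)e_1=(1,\alpha),\qquad g_T(\alpha)z=z-(1-\rho T^{-1})(z\cdot u)u\quad\text{for }\:z\perp e_1.
\end{align*}
Thus $g_T(\alpha)$ converges locally uniformly to a continuous function $g(\alpha)\in\SL(W)$. So $(\alpha,D_{u,T}\Theta^0)$ converges in distribution to $(\alpha,g(\alpha)\Theta')$, which has the same law as $(\alpha,\Theta')$. Finally, averaging over common translations commutes with $\SL(W)$, and sends bounded continuous functions on $S(W)\times X$ to bounded continuous functions. This accounts for $w$.
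\end{proof}

\subsection{The limit of the local integral}

Put
\begin{align*}
\Psi(\by)=\Delta\int_{S(W)}\PP\bigl(\Theta_i\cap\fP_i(u,\by)=\emptyset\:\text{ for all }i\bigr)\,du.
\end{align*}

\begin{prop}\label{BGPROP}
If $T\to\infty$ and $\rho^{-2}\bh\to\by$, then $P(\bh,T)\to\Psi(\by)$.
\end{prop}
\begin{proof}
A point $s'u+z$ with $z\perp u$ lies in $D_{u,T}\fC_i$ if and only if there is a $\tau\in\R$ such that
\begin{align*}
s:=s'-\rho\tau/T\in[0,1]\qquad\text{and}\qquad-\rho(z+\tau u)\in S_i(h(s)).
\end{align*}
Apply \eqref{SANDWICH} with $\delta=(1+\|\by\|)\rho^2$. It shows that the last condition lies between the two conditions $Q_i(z+\tau u)<\nu_i\cdot y(s)\pm o(1)$. In particular $z$ and $\tau$ are bounded, and $s=s'+o(1)$. Hence the sets $D_{u,T}\fC_i$ are uniformly bounded, and their indicator functions converge to that of $\fP_i(u,\by)$ outside the null set
\begin{align*}
\mathfrak N_i(u)=\Bigl\{s'u+z:z\in W\cap u^\perp,\ \text{and }\:s'\in\{0,1\}\:\text{ or }\:\min_\tau Q_i(z+\tau u)=\nu_i\cdot y(s')\Bigr\}.
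\end{align*}
So for each $u$ the symmetric difference of $D_{u,T}\fC_i$ and $\fP_i(u,\by)$ has volume $o(1)$. For uniformly distributed $w$, the probability that $D_{u,T}(p_i-w+\Lambda)$ meets a set $E$ is at most $|E|/\Delta$. By \eqref{FREECRIT} and bounded convergence,
\begin{align*}
P(\bh,T)=\int_{S(W)}\int_{W/\Lambda}\chi\bigl(u,D_{u,T}(\Theta^0-w)\bigr)\,dw\,du+o(1),
\end{align*}
where $\chi(u,\Theta)=I(\Theta_i\cap\fP_i(u,\by)=\emptyset\text{ for all }i)$.

The function $\chi$ is constant near any $(u,\Theta)$ such that $\Theta_i\cap\mathfrak N_i(u)=\emptyset$ for all $i$. This condition holds almost surely for the limit law in Lemma \ref{EQUILEM}. That lemma therefore gives the result.
\end{proof}

In \eqref{GDEF} substitute $\bh=t^{-2/(m-1)}\by$. By \eqref{PBOUND} the integrand is $\ll\min(1,\|\by\|^{-(m-1)/2})$, which is integrable over $\R^{2k}$ because $\frac{m-1}2>2k$. Since $T\sim t$, Proposition \ref{BGPROP} and dominated convergence give
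\begin{align}\label{GSUPER}
t^{\frac{4k}{m-1}}G_H(\ve_0,t)\to\int_{\R^{2k}}\Psi(\by)\,d\by<\infty.
\end{align}
The limit is positive, since the probability in $\Psi(\by)$ is at least $1-\Delta^{-1}\sum_i|\fP_i(u,\by)|\geq\frac12$ for small $\by$. As $\frac{4k}{m-1}<1$, the error term in \eqref{REDUCTION} is negligible, and we obtain \eqref{MAINRES} with the constant \eqref{C3}. Theorem \ref{CONSTTHM} is now proved, and so is Theorem \ref{MAINTHM} for $m\geq2$. \hfill$\square$

\section{Balls and semi-dispersing scatterers; proof of Corollary \ref{CUBICCOR} and Theorem \ref{SEMITHM}}\label{LASTSEC}

\subsection{Bounding $F(t)$ from above}

Let the gas be critical and semi-dispersing. In Lemma \ref{COVERLEM}(i) the subspaces in $\cU$ contribute $O(t^{-k-1})$ to $F(t)$, and they contribute nothing for large $t$ if $m=1$. By \eqref{COORD} it therefore suffices to prove the following, for each $W\in\cW$, each open ball $\cB\subset W^\perp$, and large $t$:
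\begin{align}\label{SEMIGOAL}
\int_{\cB\times\cB}P(\bh,T)\,d\bh\ \begin{cases}=0&\text{if }\:m=1\\ \ll g_{m,1}(t)&\text{if }\:m\geq2.\end{cases}
\end{align}

Only finitely many distinct projections of scatterers meet $\cB$; call them $D_j=\pi_W\cO_j$, $j=1,\ldots,J$. Their closures cover $\cB$, since the uncovered part is an open subset of the null set $B_W$. For $h\in\overline{D_j}$ put $\delta_j(h)=\dist(h,\partial D_j)$. As $D_j$ is bounded and convex, $\delta_j$ is bounded and concave, and
\begin{align}\label{LAYERVOL}
\bigl|\bigl\{h\in\overline{D_j}:\delta_j(h)\leq\delta\bigr\}\bigr|\ll\delta.
\end{align}

We claim that for $h\in D_j$ the section $\{w\in W:w+h\in\cO_j\}$ contains a ball of radius $\gg\delta_j(h)^{1/2}$. Since $\partial\cO_j$ is compact and of class $C^2$, the set $\cO_j$ is a union of open balls of some fixed radius $r_0$. Thus $\cO_j=K+\cB_{r_0}$, where $K$ is the compact convex set of centers of such balls, and $D_j$ is the open $r_0$-neighbourhood of $\pi_WK$. Put $\delta=\min(\delta_j(h),r_0)$. If $h\notin\pi_WK$, then moving from $h$ directly away from $\pi_WK$ we reach $\partial D_j$ after a distance $r_0-\dist(h,\pi_WK)$. So in all cases $\dist(h,\pi_WK)\leq r_0-\delta$. Hence the section contains a ball of radius $(r_0^2-(r_0-\delta)^2)^{1/2}\geq(r_0\delta)^{1/2}$, as claimed.

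Now let $\bh\in\cB\times\cB$. The $J$ closed intervals $\{s\in[0,1]:h(s)\in\overline{D_j}\}$ cover $[0,1]$, so one of them has length at least $1/J$. Thus for some $j$ and some integer $0\leq l<2J$, both points
\begin{align*}
h'=h\bigl(\tfrac l{2J}\bigr),\qquad h''=h\bigl(\tfrac{l+1}{2J}\bigr)
\end{align*}
lie in $\overline{D_j}$. We treat each pair $(j,l)$ separately. Put $\delta(\bh)=\max(\delta_j(h'),\delta_j(h''))$. The linear map $\bh\mapsto(h',h'')$ is invertible, so by \eqref{LAYERVOL} the set where $\delta(\bh)\leq\delta$ has measure $\ll\delta^2$. In particular we may assume $\delta(\bh)>0$.

By concavity there are $s_1,s_2\in[0,1]$ with $s_2-s_1=\frac1{4J}$ such that $\delta_j\geq\frac12\delta(\bh)$ at both $h(s_1)$ and $h(s_2)$. The sections of $\cO_j$ over these two points contain balls of a common radius $r\asymp\delta(\bh)^{1/2}$, with bounded centers $c_1,c_2$. By convexity, the section over $h(s)$ for $s_1\leq s\leq s_2$ contains the ball of radius $r$ about the linearly interpolated center. Hence, if the segment in \eqref{PDEF} is free, a translate of
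\begin{align*}
\bigl[0,\ \tfrac T{4J}u+c_1-c_2\bigr]+\cB_r
\end{align*}
misses $\Lambda$. For $m=1$, Lemma \ref{TUBELEM} now gives $P(\bh,T)=0$. For $m\geq2$ it gives $P(\bh,T)\ll\min(1,t^{-1}\delta(\bh)^{-(m-1)/2})$. Summing over dyadic ranges of $\delta(\bh)$, we find that the integral in \eqref{SEMIGOAL} is
\begin{align*}
\ll\sum_{i=0}^\infty2^{-2i}\min\bigl(1,\,t^{-1}2^{i(m-1)/2}\bigr)\ll g_{m,1}(t).
\end{align*}
This proves the first two statements of Theorem \ref{SEMITHM}, and with them the case $m=1$ of Theorem \ref{MAINTHM}. \hfill$\square$

\subsection{The cubic lattice}

\begin{lem}\label{CUBICLEM}
For any flat of codimension $j\geq1$ in $\R^d$ there is a point of $\Z^d$ at distance at most $\frac12\sqrt j$ from it. There is one at a strictly smaller distance, unless the flat is defined by fixing $j$ coordinates to values in $\frac12+\Z$.
\end{lem}
\begin{proof}
Let $U$ be the direction of the flat. Choose $j$ standard basis vectors whose projections to $U^\perp$ are linearly independent. The Gram--Schmidt vectors of these projections have lengths $\ell_1,\ldots,\ell_j\leq1$. Rounding one coordinate at a time, we see that every point of $U^\perp$ lies within distance $\frac12(\sum_i\ell_i^2)^{1/2}$ of the integer span of the projections. This is less than $\frac12\sqrt j$ unless all $\ell_i=1$. In that case the chosen basis vectors span $U^\perp$, and the claim is clear.
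\end{proof}

\begin{proof}[Proof of Corollary \ref{CUBICCOR}]
By Lemma \ref{CUBICLEM} the gas is critical with $m=d-k$, and $\cH$ consists of $\binom dk$ congruent flats. For each of them $\Lambda=\Z^m$ and $\Delta=1$. There are $n=2^k$ touching balls, all with the same contact point, which we take as the origin. Hence $\kappa$ is the point mass at $0$, and $\Theta_1=\cdots=\Theta_n$ is a Haar-random affine lattice.

We have $Q_i(w)=k^{-1/2}\|w\|^2$ and $Q_i^*(\eta)=k^{1/2}\|\eta\|^2$. The normals are the vectors $k^{-1/2}(\pm1,\ldots,\pm1)$, so that $\max_ik^{1/2}\nu_i\cdot h=\|h\|_1$. Thus $\Omega(\eta,0)=\{(b,h):\|h\|_1\leq\dist(b,\Z)^2\}$ for all $\eta\in S(W)$. The segments through the points of $\Z\times\{0\}$ form a null set, so $\cI(\eta,0)=\cI_k$. Similarly, the union of the sets $\fP_i(u,\by)$ is a rotated copy of $\{(s,z):0<s<1,\ \|z\|^2<\|y(s)\|_1\}$. The corollary now follows from Theorems \ref{MAINTHM} and \ref{CONSTTHM}.
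\end{proof}

\subsection{Sharpness of the upper bound}

Let $m\geq2$. For $k=1$ the bound in Theorem \ref{SEMITHM} is attained by the touching balls in Corollary \ref{CUBICCOR}, so assume $k\geq2$. Write points of $\R^d$ as $(w,x)\in\R^m\times\R^k$, and let $\cK$ be the complement of the $\Z^d$-translates of the two cylinders
\begin{align*}
\bigl\{\|w\|^2+x_1^2<\tfrac14\bigr\},\qquad\bigl\{\|x\|^2<\tfrac k4-\tfrac18\bigr\}.
\end{align*}
This fits our setting. Indeed, let $\varphi\geq0$ be a smooth convex function on $\R$ which vanishes exactly on $[-1,1]$. To the left side of each inequality, add the values of $\varphi$ at all coordinates which do not occur in it. This gives two bounded smooth convex sets whose $\Z^d$-translates have the same union as those of the cylinders.

By Lemma \ref{CUBICLEM}, every line in $\R^k$ passes within distance $\frac12\sqrt{k-1}$ of a point of $\Z^k$. So the second cylinder forces $x$ to be constant on each free flat. The flat $H=\{x=(\frac12,\ldots,\frac12)\}$ is free, and the first cylinder forces $x_1\in\frac12+\Z$ on each free $m$-flat. Hence the gas is critical, with the prescribed $m$ and $k$.

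The $(m-1)$-flat $H\cap\{w_1=\frac12\}$ misses the closure of every scatterer. By Lemma \ref{HORIZONLEM} this gives $F(t)\gg t^{-k-1}$, which is the required lower bound for $m\leq4$.

Finally let $m\geq5$. Near $H$ only translates of the first cylinder are present. Measure $\bh$ from $H$, and split it as $(\bh',\bh'')$, where $\bh'\in\R^2$ consists of the $x_1$-coordinates of $h_0$ and $h_1$. For small $\bh$, the function $P(\bh,T)$ is then equal to the function $P(\bh',T)$ for touching balls in $\R^{m+1}$. The proofs of \eqref{GCRIT} and \eqref{GSUPER} allow any small $\ve_0$, and use only $t-1\leq T\leq t$. So for each small fixed $\bh''$, the integral of $P(\bh,T)$ over $\|\bh'\|\leq\ve_0$ is asymptotic to the same positive multiple of $g_{m,1}(t)$. By \eqref{COORD} and Fatou's lemma, $F(t)\gg t^{-k}g_{m,1}(t)$. Theorem \ref{SEMITHM} is proved. \hfill$\square$

\end{document}
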